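\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}

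\title[Sharp exponents for the highest Ehrhart coefficients]
{Sharp exponents for the computation\\ of the highest coefficients\\
of weighted Ehrhart quasi-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldoni, Berline, De Loera, K\"oppe and Vergne showed that, for fixed $k$, the
$k+1$ highest coefficients of a weighted Ehrhart quasi-polynomial of a simple
polytope can be found in closed form in polynomial time. On inputs of length
$\CL$, the known bound for their algorithm is $\CL^{O(k\log k)}$. We give an
algorithm that takes time $k^{O(k\log\log k)}\CL^{O(k)}$. It rests on a signed
decomposition of a $k$-dimensional cone of index $D$ into
$O_k((\log D)^{k-1})$ unimodular cones, and we prove that this order of
magnitude is optimal. Under the Exponential Time Hypothesis, the exponent
$O(k)$ of the running time cannot be replaced by $o(k)$, even for unweighted
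simplices of dimension~$k$. As a special case, the bound for counting lattice
points in fixed dimension $d$ drops from $\CL^{O(d\log d)}$ to $\CL^{O(d)}$.
\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

Exact summation of a polynomial over the lattice points of a polytope is a
recurring task in combinatorics, statistics and integer optimization. Let
$\fp\subset\R^d$ be a rational polytope and $h$ a polynomial of degree $M$.
As a function of a dilation factor $t>0$, the sum has the form
\[
 \sum_{x\in t\fp\cap\Z^d}h(x)=\sum_{m=0}^{M+d}E_m(t)\,t^m
\]
with periodic coefficients $E_m$. This is the \emph{weighted Ehrhart
quasi-polynomial} of $(\fp,h)$. When $d$ varies, finding all its coefficients
is NP-hard already for simplices and $h=1$. One therefore asks for the $k+1$
highest ones. Our subject is the way in which their cost depends on $k$.

We first recall what is known. Barvinok \cite{Bar94} counted lattice points in
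polynomial time in fixed dimension. In \cite{Bar06} he computed, for fixed
$k$, the values of the $k+1$ highest coefficients of a rational simplex of any
dimension, with $h=1$. Baldoni, Berline, De Loera, K\"oppe and Vergne
\cite[Theorem~37]{BBDKV} extended this to simple polytopes given by their
vertices and to powers of linear forms, and they obtained the coefficients in
closed form, as \emph{step polynomials}. Later work treats real dilations
\cite{BBKV13} and polytopes with several parameters \cite{BBDKV19}.

These algorithms all use Barvinok's recursive signed decomposition of a cone
into unimodular cones, whose basic step also occurs in the work of Ash and
Rudolph on modular symbols \cite{AR}. For a cone of dimension $k\ge2$ and index
$D$, the recursion is known to give
\begin{equation}\label{old}
 O_k\bigl((1+\log D)^{\rho_k}\bigr)\ \text{ cones},\qquad
 \rho_k=\frac{\ln k}{\ln\frac{k}{k-1}}\sim k\ln k .
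\end{equation}
For inputs of length $\CL$, this leads to the bound $\CL^{O(k\log k)}$ for the
algorithm of \cite{BBDKV}, and to $\CL^{O(d\log d)}$ for counting in dimension
$d$. The figure $\CL^{O(d)}$ is sometimes quoted for the latter, but it does not
follow from \eqref{old}, and the recent paper \cite{DDHSW} records
$\CL^{O(d\log d)}$ as the best known general bound. The alternative recursion
of Xin and Zhang \cite{XZ} gives $(1+\log D)^{O_k(1)}$ terms, with a step that
reduces $D$ to $D^{1-1/k^2}$, against $D^{1-1/k}$ for Barvinok's. The methods
of \cite{GMPZ,DDHSW} are polynomial in the subdeterminants or the entries of
the constraint matrix, not in their logarithms.

The key point of our method is to choose most of the new rays at once instead
of recursively. We triangulate a $(k-1)$-dimensional simplex of side about
$k\log D$. Each vertex of the triangulation determines a box, in which
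Minkowski's theorem provides a lattice vector. These vectors satisfy the
boundary condition of Sperner's lemma, so the small simplices give a signed
decomposition. Neighbouring vertices have almost the same box, so every cone
in this decomposition has index bounded in terms of $k$ alone. The exponent
$\rho_k$ is thereby replaced by $k-1$. For $k=3,4,5,10$, the exponents
$2.71$, $4.82$, $7.21$, $21.85$ become $2$, $3$, $4$, $9$.

Our main result (Theorem~\ref{main}) computes the $k+1$ highest coefficients as
step polynomials, in the full generality of \cite[Theorem~37]{BBDKV} and for
real dilations, in time
\[
 k^{O(k\log\log k)}\,|\CF_k|\,(1+\log D)^{k-1}\,\CL^{O(1)}
 \ \le\ k^{O(k\log\log k)}\,\CL^{O(k)} .
\]
Here $\CF_k$ is the set of faces of codimension at most $k$, and $D$ is the
largest index of their normal cones. Two lower bounds accompany it. First, some
cones need $\Omega_k((\log D)^{k-1})$ terms in every signed unimodular
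decomposition (Theorem~\ref{lower}). Second, counting the lattice points of a
$d$-simplex is \#W[1]-hard with parameter $d$, and takes time $\CL^{\Omega(d)}$
under the Exponential Time Hypothesis (Theorem~\ref{hard}). In contrast,
deciding whether such a point exists takes time $d^{O(d)}\CL^{O(1)}$
\cite{Kan}.

Several ingredients have antecedents. Boxes with dyadic sides were used by
Cook, Hartmann, Kannan and McDiarmid \cite{CHKM} to bound the number of
vertices of an integer hull, and totally real number fields by B\'ar\'any, Howe
and Lov\'asz \cite{BHL} to show that this bound is sharp. Diaz y Diaz and
Friedman \cite{DF} prove identities between signed cones by degree theory.
Eisenbrand and H\"ahnle \cite{EH} and Nguyen and Pak \cite{NP1,NP2} obtain
hardness results by encoding data in translated polygons and in continued
fractions. The passage from cone decompositions to Ehrhart coefficients is that
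of \cite{BBDKV}.

Section~\ref{s:prelim} fixes notation and states the results we quote.
Section~\ref{s:key} shows how a labelled triangulation gives a signed
decomposition, and Section~\ref{s:decomp} constructs the short decomposition.
Section~\ref{s:ehrhart} contains the main theorem and its corollaries. The
lower bounds are proved in Section~\ref{s:lower}.

Two comments on the scope of the results are needed. The exponent $k-1$ is
shown to be exact for unimodular decompositions; for arbitrary algorithms we
determine the exponent only up to a constant factor, and conditionally. Also,
our bounds are asymptotic, and the algorithm has not been implemented.

\section{Preliminaries}\label{s:prelim}

We write $\log=\log_2$ and $\N=\{0,1,\dots\}$. The fractional part of $x$ is
$\{x\}$, and the indicator function of a set $A$ is $[A]$. Running times count
bit operations, and $\CL$ is the input length of the problem at hand. Constants
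in $O(\cdot)$ are absolute unless a subscript says otherwise. The symbol
$\kappa(k)$ stands for a quantity bounded by $(2k)^{ck\log\log(4k)}$, where $c$
is an absolute constant that may change between occurrences.

\subsection{Cones and signed decompositions}

Cones are closed, rational and polyhedral, with apex $0$. The \emph{index} of
$k$ independent vectors in a lattice of rank $k$ is the index of the sublattice
they generate. The index of a simplicial cone is that of its primitive
generators, and the cone is \emph{unimodular} if its index is $1$. A
\emph{signed decomposition} of a full-dimensional cone $\fu$ is a relation
\begin{equation}\label{signed}
 [\fu]\equiv\sum_\gamma\epsilon_\gamma[\fu_\gamma],\qquad\epsilon_\gamma=\pm1,
\end{equation}
where $\equiv$ means that the difference is a linear combination of indicator
functions of lower-dimensional cones.

\begin{lemma}\label{box}
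Let $u_1,\dots,u_k\in\Z^k$ have index $D$, and write vectors as $\sum x_iu_i$.
The coordinates $x_i$ of an integer vector lie in $\frac1D\Z$. If
$r_1,\dots,r_k>0$ and $r_1\cdots r_k\ge1/D$, there is a nonzero integer vector
with $|x_i|\le r_i$ for all $i$. For rational $r_i$, whenever such a vector
exists, one can be found deterministically in time $\kappa(k)\CL^{O(1)}$.
\end{lemma}

\begin{proof}
The first two claims are Cramer's rule and Minkowski's theorem. For the third,
add the constraint $x_i\ge1/D$, for each $i$ in turn. Kannan's algorithm
\cite{Kan} solves each of these integer programs in $k$ variables in time
$k^{O(k)}\CL^{O(1)}$.
\end{proof}

\subsection{Generating functions}

Let $S(\fp,\Lambda)(\xi)$ and $I(\fp,\Lambda)(\xi)$ be the meromorphic functions
that extend the sum of $\e^{\la\xi,x\ra}$ over $\fp\cap\Lambda$ and its integral
over a rational polyhedron $\fp$. The measure gives $\Lambda$ covolume $1$, and
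we omit $\Lambda$ when it is clear. We use the following standard facts
\cite{BP}. Both maps respect linear relations between indicator functions and
vanish on polyhedra containing a line. The map $I$ also vanishes on
lower-dimensional polyhedra. For a basis $w_1,\dots,w_d$,
\begin{equation}\label{integral}
 I\bigl(x+\cone(w_1,\dots,w_d)\bigr)(\xi)
 =\e^{\la\xi,x\ra}\,\frac{(-1)^d\,|\det_\Lambda(w_1,\dots,w_d)|}
 {\prod_i\la\xi,w_i\ra}.
\end{equation}
Passing to dual cones $\fu^*$ preserves linear relations, and the dual of a
lower-dimensional cone contains a line. Hence \eqref{signed} implies, for every
rational point $x$,
\begin{equation}\label{dual}
 S(x+\fu^*)=\sum_\gamma\epsilon_\gamma\,S(x+\fu_\gamma^*).
\end{equation}
Brion's theorem \cite{Bri} states that $S(\fp)=\sum_{s\in\CV(\fp)}S(s+\fc_s)$
for a polytope $\fp$, where $\CV(\fp)$ is the vertex set and $\fc_s$ is the
cone of feasible directions at $s$. Each of these functions expands as a series
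of homogeneous rational functions of $\xi$ of degrees at least $-d$. The
component of degree $m$ is denoted by the subscript $[m]$.

\subsection{The approximation theorem}\label{s:approx}

Let $\fp\subset\R^d$ be a simple rational polytope of dimension $d$, and let
$a_i\in\Z^d$ be the primitive inner normals of its facets. A face $\ff$ of
codimension $j$ lies in a set $J(\ff)$ of exactly $j$ facets. Let $L$ be the
linear space parallel to $\ff$. The \emph{normal cone}
$\cone(a_i:i\in J(\ff))$ is simplicial. Let $D(\ff)$ be its index in the
lattice $\Z^d\cap L^\perp$, with $D(\fp)=1$.

For a vertex $s$ of $\ff$, put $K=\bigcap_{i\in J(s)\setminus J(\ff)}\ker a_i$.
Then $\R^d=L\oplus K$, and we write $x=x_L+x_K$. The projection $\Lambda_K$ of
$\Z^d$ to $K$ is a lattice with dual lattice $\Z^d\cap L^\perp$. The dual of
the cone $\fc_s\cap K\subset K$ is the normal cone of $\ff$. The
\emph{intermediate generating function} along $\ff$ is
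\begin{equation}\label{intermediate}
 S^\ff(x+\fc_s)=S\bigl(x_K+(\fc_s\cap K),\Lambda_K\bigr)\;
 I\bigl(x_L+(\fc_s\cap L),\Z^d\cap L\bigr).
\end{equation}

\begin{theorem}[{\cite[Proposition~23, Theorem~24, Proposition~27]{BBDKV}}]
\label{approx}
Let $0\le k\le d$ and $\lambda_j=(-1)^{k-j}\binom{d-j-1}{k-j}$, where
$\binom{-1}{0}=1$. For every vertex $s$ and every $x\in\Q^d$, the functions
\[
 S(x+\fc_s)\qquad\text{and}\qquad
 \sum_{\ff\ni s,\ \codim\ff\le k}\lambda_{\codim\ff}\;S^\ff(x+\fc_s)
\]
have the same homogeneous components in all degrees up to $-d+k$.
\end{theorem}

For $k=d$ the two functions coincide, since $\lambda_d=1$ and the other
$\lambda_j$ vanish.

\section{Key ideas of the decomposition}\label{s:key}

In this section $k\ge2$, and $e_1,\dots,e_k$ is the standard basis of $\R^k$.

\subsection{Labelled triangulations}

For $N>0$ let $\Sigma_N=\{b\in\R_{\ge0}^k:b_1+\dots+b_k=N\}$, and let $\CT$ be
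a triangulation of $\Sigma_N$. A \emph{labelling} assigns to each vertex $b$ of
$\CT$ a nonzero vector $g(b)\in\Q^k$ such that
\begin{enumerate}[\rm(a)]
\item $g(b)_i=0$ whenever $b_i=0$;
\item the first nonzero coordinate of $g(b)$ is positive.
\end{enumerate}
The labels need not lie in the positive orthant. For a maximal simplex $\sigma$
of $\CT$ with vertices $b^1,\dots,b^k$, put
$\fu_\sigma=\cone(g(b^1),\dots,g(b^k))$ and
\[
 \epsilon_\sigma=\sign\bigl(\det(b^1,\dots,b^k)\,
 \det(g(b^1),\dots,g(b^k))\bigr)\in\{-1,0,1\}.
\]

\begin{lemma}\label{sperner}
Every labelling satisfies
$[\R^k_{\ge0}]\equiv\sum_\sigma\epsilon_\sigma[\fu_\sigma]$.
\end{lemma}

\begin{proof}
By (b), for small $\delta>0$ the form $\omega(x)=\sum_i\delta^ix_i$ is positive
on all labels. Let $H=\{\omega=1\}$. Orient both $\Sigma_N$ and $H$ by calling
an affine basis positive when its $k\times k$ determinant is positive. Let
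$G\colon\Sigma_N\to H$ be affine on each simplex of $\CT$ and send each vertex
$b$ to $g(b)/\omega(g(b))$. Let $G_0\colon\Sigma_N\to H$ be the affine map that
sends $Ne_i$ to $e_i/\omega(e_i)$.

Let $Z$ be the union of the coordinate hyperplanes and of all proper subspaces
spanned by labels, and take $z\in H\setminus Z$. By (a), both $G$ and $G_0$
send the facet $\{b_i=0\}$ of $\Sigma_N$ into $\{x_i=0\}$. During the
straight-line homotopy from $G$ to $G_0$, the image of the boundary therefore
avoids $z$, and the two maps have the same Brouwer degree at $z$. The degree of
$G_0$ is $[\R^k_{\ge0}](z)$. Every preimage of $z$ under $G$ is interior to a
simplex $\sigma$ with $\epsilon_\sigma\ne0$, and has local degree
$\epsilon_\sigma$. So the degree of $G$ is
$\sum_\sigma\epsilon_\sigma[\fu_\sigma](z)$.

All our cones lie in $\{\omega>0\}\cup\{0\}$. Thus
$f=[\R^k_{\ge0}]-\sum_\sigma\epsilon_\sigma[\fu_\sigma]$ vanishes outside $Z$,
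that is, $f=f\cdot[Z]$. Expanding $[Z]$ by inclusion--exclusion writes $f$ as a
combination of indicator functions of lower-dimensional cones.
\end{proof}

\subsection{Barvinok's recursion}

The reduction step of \cite{Bar94} is the case of a single interior vertex.

\begin{lemma}\label{step}
Let $g_1,\dots,g_k\in\Z^k$ have index $\Delta\ge2$. In time
$\kappa(k)\CL^{O(1)}$ one can compute a signed decomposition of
$\cone(g_1,\dots,g_k)$ into at most $k$ cones, whose generators have index at
most $\min(\Delta/2,\Delta^{1-1/k})$. Each is obtained by replacing one
generator by an integer vector $\sum x_ig_i$ with all $|x_i|\le\frac12$.
\end{lemma}

\begin{proof}
There is a nonzero integer vector $\sum x_ig_i$ with all
$|x_i|\le\min(\frac12,\Delta^{-1/k})$. If the minimum is $\Delta^{-1/k}$, this
is Lemma~\ref{box}. Otherwise, take an integer vector outside $\sum\Z g_i$ and
reduce its coordinates modulo $1$. Lemma~\ref{box} finds such a vector, after
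the bound is rounded down to a multiple of $1/\Delta$. Choose its sign so that
(b) holds for $x$. Now apply Lemma~\ref{sperner}, in the basis $(g_i)$, to the
stellar subdivision of $\Sigma_k$ at $(1,\dots,1)$, with label $x$ at the centre
and labels $e_i$ at the corners. The new nondegenerate cones have generators of
index $|x_i|\Delta$.
\end{proof}

Starting from index $D\ge2$, this step reaches index $1$ within
$1+(\ln\log D)/\ln\frac k{k-1}$ rounds, and each round can multiply the number
of cones by $k$. This is the origin of \eqref{old}. We shall use the step only
on cones whose index is already bounded in terms of $k$.

\section{Computation of a short signed decomposition}\label{s:decomp}

\begin{theorem}[Short decomposition]\label{decomp}
There is an algorithm for the following problem.

\noindent Input:
\begin{enumerate}[\quad\rm({I}$_1$)]
\item[\rm(I$_1$)] a number $k\ge1$ in unary;
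\item[\rm(I$_2$)] independent vectors $u_1,\dots,u_k\in\Z^k$ in binary, of
index $D$.
\end{enumerate}
\noindent Output:
\begin{enumerate}
\item[\rm(O$_1$)] a set $\Gamma$ with $|\Gamma|\le\kappa(k)(1+\log D)^{k-1}$;
\item[\rm(O$_2$)] for each $\gamma\in\Gamma$, a sign $\epsilon_\gamma$ and a
basis of $\Z^k$, of length $\CL^{O(1)}$, generating a cone $\fu_\gamma$,
\end{enumerate}
such that
$[\cone(u_1,\dots,u_k)]\equiv\sum_{\gamma\in\Gamma}\epsilon_\gamma[\fu_\gamma]$.
Its running time is $\kappa(k)(1+\log D)^{k-1}\CL^{O(1)}$.
\end{theorem}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. We use coordinates with respect to
$u_1,\dots,u_k$, in which the given cone is $\R^k_{\ge0}$. Put
$N=k+\lceil(k-1)\log D\rceil$. Then
\begin{equation}\label{N}
 2^kD^{k-1}\le2^N\le2^{k+1}D^{k-1},\qquad N\le(k+1)(1+\log D).
\end{equation}

\emph{The triangulation.} In terms of the partial sums $y_i=b_1+\dots+b_i$, the
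simplex $\Sigma_N$ is the region $0\le y_1\le\dots\le y_{k-1}\le N$. The
hyperplanes $y_i\in\Z$ and $y_i-y_j\in\Z$ cut it into $N^{k-1}$ simplices. This
is Freudenthal's triangulation, which we take as $\CT$. The vertices of a
simplex are obtained from a point $y\in\{0,\dots,N-1\}^{k-1}$ by adding the
$k-1$ unit vectors one after another in some order. So $\CT$ can be listed by
inspecting $(k-1)!\,N^{k-1}$ candidates. For two vertices $b,b'$ of one
simplex, the partial sums differ by a $0/1$ vector, up to sign. Hence
\begin{equation}\label{near}
 |b_i-b_i'|\le1\qquad(1\le i\le k).
\end{equation}

\emph{The labels.} For a vertex $b$, put $r_i=2^{b_i-1}/D$. By \eqref{N}, we
have $r_1\cdots r_k=2^{N-k}/D^k\ge1/D$. Lemma~\ref{box} yields a nonzero
lattice vector $g(b)$, depending only on $b$, with
\begin{equation}\label{label}
 |g(b)_i|\le2^{b_i-1}/D\qquad(1\le i\le k).
\end{equation}
We choose its sign so that (b) holds. If $b_i=0$, then $g(b)_i$ is an element
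of $\frac1D\Z$ of absolute value at most $\frac1{2D}$, so it vanishes. Thus (a)
holds too, and Lemma~\ref{sperner} gives a signed decomposition into at most
$N^{k-1}$ cones $\fu_\sigma$.

\emph{The indices.} Let $\sigma$ have vertices $b^1,\dots,b^k$ and
$\epsilon_\sigma\ne0$. By \eqref{near} and \eqref{label}, the $i$-th coordinate
of each of its labels has absolute value at most $2^{b^1_i}/D$. In our
coordinates the lattice has covolume $1/D$. The index of the labels is
therefore
\[
 D\,\bigl|\det(g(b^1),\dots,g(b^k))\bigr|
 \le D\,k!\,\frac{2^N}{D^k}\le2^{k+1}k!\le(2k)^k .
\]

\emph{Reduction to index one.} Apply Lemma~\ref{step} repeatedly to each
$\fu_\sigma$. The logarithm of the index starts at $k\log(2k)$ or less. Each
round multiplies it by at most $1-1/k\le\e^{-1/k}$, so it is at most $k$ after
$\lceil k\ln\log(2k)\rceil$ rounds. Each round also lowers it by at least $1$,
so $k$ further rounds suffice. The recursion tree of $\fu_\sigma$ thus has at
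most $\kappa(k)$ nodes. With \eqref{N}, this proves the bound on $|\Gamma|$.

By \eqref{N} and \eqref{label}, the labels have length $\CL^{O(1)}$. Each of
the $O(k^2)$ rounds multiplies the largest entry of the generators by at most
$k$. So all vectors have length $\CL^{O(1)}$, and each label and each node
costs $\kappa(k)\CL^{O(1)}$.
\end{proof}

{\small
\begin{example}
Let $u_1=(1,0)$ and $u_2=(1,4)$, so that $D=N=4$. The vertices $(4,0)$ and
$(0,4)$ of $\CT$ can be labelled by $u_1$ and $u_2$. The three other vertices
can all be labelled by $\frac14u_1-\frac14u_2=(0,-1)$. Two of the four segments
then have $\epsilon_\sigma=0$, and the other two give
\[
 [\cone(u_1,u_2)]\equiv-[\cone(u_1,(0,-1))]+[\cone((0,-1),u_2)].
\]
Both cones on the right are already unimodular.
\end{example}}

\section{Computation of the highest Ehrhart coefficients}\label{s:ehrhart}

Let $\fp$ be as in Section~\ref{s:approx}, and let $q$ be a positive integer
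such that $q\fp$ has integer vertices. For $\ell\in\Q^d$, $M\in\N$ and real
$t>0$, we have
\begin{equation}\label{ehrhart}
 \sum_{x\in t\fp\cap\Z^d}\frac{\la\ell,x\ra^M}{M!}
 =\sum_{m=0}^{M+d}E_m(\fp,\ell,M;t)\,t^m
\end{equation}
with coefficients of period $q$ in $t$; see \cite{BBKV13}. They are determined
by interpolation at $t,t+q,\dots,t+(M+d)q$. Let $\CF_k$ be the set of faces of
$\fp$ of codimension at most $k$, and put $D=\max_{\ff\in\CF_k}D(\ff)$. The
Bernoulli polynomials are defined by
$z\e^{\tau z}/(\e^z-1)=\sum_nB_n(\tau)z^n/n!$.

\begin{theorem}\label{main}
There is an algorithm for the following problem.

\noindent Input:
\begin{enumerate}
\item[\rm(I$_1$)] numbers $1\le k\le d$ and $M\ge0$ in unary;
\item[\rm(I$_2$)] the vertices, in binary, of a simple rational polytope
$\fp\subset\R^d$ of dimension $d$;
\item[\rm(I$_3$)] a vector $\ell\in\Q^d$ in binary.
\end{enumerate}
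\noindent Output:
\begin{enumerate}
\item[\rm(O$_1$)] a set $\Gamma$ with
$|\Gamma|\le\kappa(k)\,|\CF_k|\,(1+\log D)^{k-1}$;
\item[\rm(O$_2$)] for each $\gamma\in\Gamma$, a number
$j_\gamma\in\{0,\dots,k\}$, rationals $\beta_{\gamma,i}$ for
$1\le i\le j_\gamma$, and rationals $c_{\gamma,\nu}$ for $\nu\in\N^{j_\gamma}$
with $|\nu|\le k$, each of length $\CL^{O(1)}$,
\end{enumerate}
such that, for $0\le r\le k$ and all real $t>0$,
\begin{equation}\label{formula}
 E_{M+d-r}(\fp,\ell,M;t)=\sum_{\gamma\in\Gamma}\ \sum_{|\nu|=r}c_{\gamma,\nu}
 \prod_{i=1}^{j_\gamma}B_{\nu_i}\bigl(\{\beta_{\gamma,i}\,t\}\bigr).
\end{equation}
Its running time is
\begin{equation}\label{time}
 \kappa(k)\,|\CF_k|\,(1+\log D)^{k-1}\,\CL^{O(1)},
\end{equation}
which is at most $\kappa(k)\,\CL^{O(k)}$.
\end{theorem}

\begin{remark}
For integers $n$, $\zeta$ and $q'>0$, we have
$\{\zeta n/q'\}=(\zeta n\bmod q')/q'$. So for integer dilations,
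\eqref{formula} is a step polynomial of exactly the form produced in
\cite[Theorem~37]{BBDKV}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The faces.} Linear programming decides which pairs of vertices are
adjacent. Each vertex $s$ has $d$ neighbours, and inverting the matrix of edge
directions gives the normals $a_i$, $i\in J(s)$. The faces through $s$
correspond to the subsets of $J(s)$. Hence we can list $\CF_k$, with the
vertices of each face, in time $|\CF_k|\,\CL^{O(1)}$. The normals have length
$\CL^{O(1)}$, so $\log D\le\CL^{O(1)}$. Also $|\CF_k|\le|\CV(\fp)|(d+1)^k$.
This shows that \eqref{time} is at most $\kappa(k)\CL^{O(k)}$.

For each $\ff\in\CF_k$ of codimension $j\ge1$, compute a basis of
$\Z^d\cap L^\perp$ by Hermite normal form, and apply Theorem~\ref{decomp} to
the normal cone of $\ff$. This gives a set $\Gamma_\ff$ and, for
$\gamma\in\Gamma_\ff$, a sign $\epsilon_\gamma$ and a basis
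$\eta_{\gamma,1},\dots,\eta_{\gamma,j}$ of $\Z^d\cap L^\perp$. For $\ff=\fp$,
take a single $\gamma$, with $\epsilon_\gamma=1$ and the empty basis. Let
$\Gamma$ be the disjoint union of the $\Gamma_\ff$; it satisfies (O$_1$). For
$\gamma\in\Gamma_\ff$, put $j_\gamma=j$ and
$\beta_{\gamma,i}=-\la\eta_{\gamma,i},s\ra$, where $s$ is a vertex of $\ff$.
The choice of $s$ does not matter, because $\eta_{\gamma,i}\in L^\perp$.

\emph{The contribution of one face at one vertex.} Let $t>0$ be rational and
$s\in\CV(\ff)$. For $\gamma\in\Gamma_\ff$, let $w=(w_1,\dots,w_d)$ be the basis
of $\R^d$ dual to
\[
 \eta_{\gamma,1},\dots,\eta_{\gamma,j},\quad(a_i)_{i\in J(s)\setminus J(\ff)},
\]
and put $z_i=\la\xi,w_i\ra$. These data depend on $\gamma$ and $s$. The vectors
$w_1,\dots,w_j$ form a basis of $\Lambda_K$, and $w_{j+1},\dots,w_d$ generate
$\fc_s\cap L$. It follows that the determinant of $w_{j+1},\dots,w_d$ with
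respect to $\Z^d\cap L$ is $\pm\det w$. Summing geometric series, and using
$\lceil y\rceil=y+\{-y\}$, we get
\[
 S\bigl(ts_K+\cone(w_1,\dots,w_j),\Lambda_K\bigr)(\xi)
 =\e^{t\la\xi,s_K\ra}\prod_{i=1}^j
 \frac{\e^{\{\beta_{\gamma,i}t\}z_i}}{1-\e^{z_i}} .
\]
Together with \eqref{integral}, \eqref{dual} and \eqref{intermediate}, this
gives
\begin{equation}\label{local}
 \e^{-t\la\xi,s\ra}S^\ff(ts+\fc_s)(\xi)
 =\sum_{\gamma\in\Gamma_\ff}
 \frac{(-1)^d\epsilon_\gamma|\det w|}{z_1\cdots z_d}
 \sum_{\nu\in\N^j}\prod_{i=1}^j
 B_{\nu_i}\bigl(\{\beta_{\gamma,i}t\}\bigr)\frac{z_i^{\nu_i}}{\nu_i!}.
\end{equation}

\emph{Extraction of the coefficients.} The function
$G_s(t)=\e^{-t\la\xi,s\ra}S(ts+\fc_s)(\xi)$ has period $q$ in $t$. By Brion's
theorem, $S(t\fp)=\sum_s\e^{t\la\xi,s\ra}G_s(t)$. Take the component of degree
$M$ and compare it with \eqref{ehrhart} at $t,t+q,\dots,t+(M+d)q$. For
$m=M+d-r$, we obtain the identity of rational functions of $\xi$
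\[
 E_m(\fp,\xi,M;t)=\sum_{s\in\CV(\fp)}\frac{\la\xi,s\ra^m}{m!}\,
 G_s(t)_{[-d+r]},
\]
whose left side is a polynomial. Multiplication by the holomorphic function
$\e^{-t\la\xi,s\ra}$ preserves agreement in degrees up to $-d+k$. So for
$r\le k$, Theorem~\ref{approx} and \eqref{local} give
\begin{equation}\label{rational}
 E_m(\fp,\xi,M;t)=\sum_{\gamma\in\Gamma}\sum_{|\nu|=r}R_{\gamma,\nu}(\xi)
 \prod_{i=1}^{j_\gamma}B_{\nu_i}\bigl(\{\beta_{\gamma,i}t\}\bigr),
\end{equation}
where, for $\gamma\in\Gamma_\ff$ and $j=\codim\ff$,
\[
 R_{\gamma,\nu}(\xi)=(-1)^d\lambda_j\epsilon_\gamma\sum_{s\in\CV(\ff)}
 \frac{\la\xi,s\ra^m}{m!}\,\frac{|\det w|}{z_1\cdots z_d}
 \prod_{i=1}^j\frac{z_i^{\nu_i}}{\nu_i!}.
\]

\emph{Specialization at $\ell$.} The functions $R_{\gamma,\nu}$ may have poles
at $\ell$, so we perturb. Scale each vector $w_i$ that occurs, for any $\gamma$
and $s$, to a primitive integer vector. Let $W$ be the largest absolute value
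of an entry of these vectors. It has length $\CL^{O(1)}$ and is found in one
pass. Put $Y=W+2$ and $\ell'=(1,Y,\dots,Y^{d-1})$. By Cauchy's bound for the
roots of a polynomial, $\la\ell',w_i\ra\ne0$ for all these vectors. Define
$c_{\gamma,\nu}$ as the constant term of the Laurent expansion of
$R_{\gamma,\nu}(\ell+\varepsilon\ell')$ at $\varepsilon=0$. Taking constant
terms in \eqref{rational} proves \eqref{formula} for rational $t$.

Each of the at most $\CL$ summands of $R_{\gamma,\nu}(\ell+\varepsilon\ell')$
is a constant times a product of $M+d$ polynomials in $\varepsilon$ of degree
at most one, divided by a product of $d$ linear polynomials. All coefficients
have length $\CL^{O(1)}$, so $c_{\gamma,\nu}$ is found in time $\CL^{O(1)}$.
For each $\gamma$ there are at most $\binom{2k}{k}\le4^k$ indices $\nu$. This
proves \eqref{time}.

\emph{Real dilations.} The right side of \eqref{formula} is continuous at every
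irrational $t$. The left side of \eqref{ehrhart} is constant near every
irrational $t$, because $\fp$ is rational. By interpolation, the left side of
\eqref{formula} is then continuous at such $t$ as well. So \eqref{formula}
extends from rational to real $t$.
\end{proof}

\begin{corollary}[Evaluation]\label{evaluate}
Given also a rational $t>0$ in binary, the numbers $E_m(\fp,\ell,M;t)$ for
$M+d-k\le m\le M+d$ can be computed in time \eqref{time}. The same holds for a
weight given as a rational linear combination of powers of linear forms with
exponents at most $M$.
\end{corollary}

\begin{proof}
Each term of \eqref{formula} is evaluated in time $\CL^{O(1)}$. Add the terms
in a balanced binary tree, using fast multiplication and a fast gcd. This costs
their total length times a fixed power of its logarithm, and that logarithm is
at most $\CL^{O(1)}$. The second claim follows by linearity.
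\end{proof}

This covers all the weights of \cite[Corollary~44]{BBDKV}, which are handled
there by conversion to such linear combinations.

\begin{corollary}[Counting]\label{count}
The lattice points of a rational $d$-simplex can be counted in time
$\kappa(d)(1+\log D)^{d-1}\CL^{O(1)}$, where $D$ is the largest index of a
normal cone. Those of an arbitrary rational polytope in $\R^d$, given by
inequalities, can be counted in time $\kappa(d)\CL^{O(d)}$.
\end{corollary}

\begin{proof}
For a simplex, apply Corollary~\ref{evaluate} with $k=d$, $M=0$ and $t=1$,
noting that $|\CF_d|<2^{d+1}$. In general, let the polytope be nonempty and
given by $n$ inequalities $Ax\le b$ with integer data. Replace $b_i$ by
$b_i+\delta^i$, where $\delta>0$ is sufficiently small and of length
$\CL^{O(1)}$. This standard perturbation keeps the lattice points and makes the
polytope simple and full-dimensional. Its vertices are found among the
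$\binom nd$ basic solutions. Now apply Corollary~\ref{evaluate} in the same
way. The new input length is at most $n^d\CL^{O(1)}$, and it enters
\eqref{time} only through a fixed power. Moreover $|\CF_d|\le(2n)^d$ and
$\log D\le\CL^{O(1)}$.
\end{proof}

\section{Lower bounds}\label{s:lower}

\subsection{The number of unimodular cones}

\begin{theorem}\label{lower}
For every $k\ge2$ there are a constant $c_k>0$ and simplicial cones
$\fu\subset\R^k$ of arbitrarily large index $D$ with the following property.
Every identity
\begin{equation}\label{Iidentity}
 I(\fu)=\sum_{\gamma\in\Gamma}\alpha_\gamma I(\fu_\gamma),
\end{equation}
with real $\alpha_\gamma$ and $k$-dimensional unimodular cones $\fu_\gamma$, has
$|\Gamma|\ge c_k(1+\log D)^{k-1}$.
\end{theorem}

\begin{remark}
A decomposition modulo lower-dimensional cones, cones containing lines, or
both, implies \eqref{Iidentity}. So does an expression for $S(\fu)$ as a linear
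combination of generating functions of translated unimodular cones, by taking
the components of degree $-k$. Thus Theorem~\ref{decomp} is optimal up to a
factor depending only on $k$.
\end{remark}

We use the flipped cones of Lawrence and Varchenko (see \cite{Law}). If $\xi$
is orthogonal to no generator of $\fu_\gamma$, let $\fu_\gamma^\xi$ be the cone
obtained by negating those generators on which $\xi$ is negative.

\begin{lemma}\label{flip}
Suppose that \eqref{Iidentity} holds, that $\xi$ is positive on the generators
of $\fu$, and that all $\fu_\gamma^\xi$ are defined. Then
$\fu\subseteq\bigcup_\gamma\fu_\gamma^\xi$.
\end{lemma}

\begin{proof}
By \eqref{integral}, $I(\fu_\gamma)=\pm I(\fu_\gamma^\xi)$. With these signs,
put $f=[\fu]-\sum_\gamma\pm\alpha_\gamma[\fu_\gamma^\xi]$. The function
$f(y)\e^{-\la\xi,y\ra}$ is integrable. Its Fourier transform vanishes, by
\eqref{Iidentity} at the complex points with real part $-\xi$. So $f=0$ almost
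everywhere, and the union covers almost all of $\fu$. Being closed, it covers
$\fu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
The statement is invariant under linear isomorphisms, so we may choose the
lattice. Let $\Lambda\subset\R^k$ be the ring of integers of a totally real
field of degree $k$, embedded by its $k$ real embeddings. The dual lattice
$\Lambda^*$ is the inverse different, a fractional ideal. Taking norms, we find
$\mu>0$ such that
\begin{equation}\label{norm}
 |w_1\cdots w_k|\ge\mu^k\qquad\text{for all nonzero }
 w\in\Lambda\cup\Lambda^*.
\end{equation}
Let $X=\{x\in\R^k:\sum x_i=0\}$, and for $N\ge1$ let
\[
 \Omega_N=\{(x,p,p')\in X\times[1,2]^k\times[1,2]^k:\|x\|_\infty\le N\}.
\]
Then $\vol\Omega_N=N^{k-1}\vol\Omega_1$. To each point of $\Omega_N$ we attach
the vectors $\xi=(\e^{-x_i}p_i)_i$ and $y=(\e^{x_i}p'_i)_i$. Their coordinates
lie in $[\e^{-N},2\e^N]$, and $\la\xi,y\ra\le4k$.

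\emph{The cone.} Choose $\rho$ such that every point of $\R^k$ is within
distance $\rho$ of $\Lambda$ in the maximum norm. Put $R=8k\rho\,\e^{2N}$,
choose $u_i\in\Lambda$ with $\|u_i-Re_i\|_\infty\le\rho$, and let
$\fu=\cone(u_1,\dots,u_k)$. The matrix with columns $u_i$ is $R(1+A)$, where
$A$ has operator norm at most $\e^{-2N}/8$ for the maximum norm. Hence $\fu$ is
simplicial, and its index satisfies $1+\log D=O_k(N)$. At every point of
$\Omega_N$,
\[
 \la\xi,u_i\ra\ge R\e^{-N}-2k\rho\,\e^N>0,\qquad
 \|(1+A)^{-1}y-y\|_\infty\le\tfrac27\e^{-N}.
\]
The second inequality shows that $(1+A)^{-1}y$ has positive coordinates, so
$y\in\fu$. By Lemma~\ref{flip}, almost every point of $\Omega_N$ lies in one of
the sets $\Omega_N^\gamma$ defined by the condition $y\in\fu_\gamma^\xi$.

\emph{Each unimodular cone covers a bounded volume.} Let $w^1,\dots,w^k$ be the
basis of $\Lambda$ generating $\fu_\gamma$, and let $\eta^1,\dots,\eta^k$ be
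the dual basis of $\Lambda^*$. If $y\in\fu_\gamma^\xi$, the $k$ numbers
$\la\xi,w^i\ra\la\eta^i,y\ra$ are nonnegative, and their sum is $\la\xi,y\ra$.
So with $w=w^1$ and $\eta=\eta^1$, we have $|\la\xi,w\ra\la\eta,y\ra|\le4k$ on
$\Omega_N^\gamma$. For $a\ne0$ and any real $a'$,
\[
 \int_1^2|as+a'|^{-1/2}\,ds\le\sqrt8\,|a|^{-1/2}.
\]
Apply this to the variable $p_i$ with the largest coefficient in $\la\xi,w\ra$,
and likewise to $\la\eta,y\ra$. We obtain
\begin{align*}
 \vol\Omega_N^\gamma
 &\le\sqrt{4k}\int_{\Omega_N}|\la\xi,w\ra\la\eta,y\ra|^{-1/2}\\
 &\le8\sqrt{4k}\int_X\Bigl(\max_i\e^{-x_i}|w_i|\Bigr)^{-1/2}
 \Bigl(\max_i\e^{x_i}|\eta_i|\Bigr)^{-1/2}dx.
\end{align*}
The second maximum is at least the geometric mean of its terms, which is at
least $\mu$ by \eqref{norm}. Again by \eqref{norm}, we can write
$|w_i|=\mu'\e^{x_i^0}$ with $\mu'\ge\mu$ and $x^0\in X$. The substitution
$x\mapsto x^0-x$ gives
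\[
 \vol\Omega_N^\gamma\le\frac{8\sqrt{4k}}{\mu}
 \int_X\exp\bigl(-\tfrac12\max_ix_i\bigr)\,dx=:C.
\]
The integral is finite, because $\max_ix_i\ge\|x\|_\infty/k$ on $X$. The
constant $C$ depends on neither $\gamma$ nor $N$.

It follows that $|\Gamma|\ge N^{k-1}\vol\Omega_1/C\ge c_k(1+\log D)^{k-1}$.
Finally, the first of these inequalities and Theorem~\ref{decomp} force
$D\to\infty$ as $N\to\infty$.
\end{proof}

\subsection{The running time}

The Exponential Time Hypothesis (ETH) asserts that, for some $\delta>0$, 3-SAT
with $n$ variables cannot be solved in time $O(2^{\delta n})$.

\begin{theorem}\label{hard}
Consider the problem of counting the lattice points of a rational
$d$-dimensional simplex given by its vertices.
\begin{enumerate}[\rm(i)]
\item With parameter $d$, it is \#W[1]-hard under parameterized Turing
reductions.
\item Under ETH there is $\delta>0$ such that, for every sufficiently large
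fixed $d$, it cannot be solved in time $O(\CL^{\delta d})$.
\end{enumerate}
Both statements also hold for parallelepipeds.
\end{theorem}

The proof stores an arbitrary list of residues in a single parallelogram. For
independent $v,v'\in\Z^2$, put
\[
 \Pi(v,v')=\{\alpha v+\alpha'v':0<\alpha\le1,\ 0\le\alpha'<1\}.
\]

\begin{lemma}\label{gadget}
Given $p\ge2$ and a nonempty list of integers $a_1,\dots,a_n$, one can compute
in polynomial time independent vectors $v,v'\in\Z^2$ and a number $c$ such
that, for all $x\in\Z/p\Z$,
\begin{multline*}
 F(x):=\#\{y\in\Pi(v,v')\cap\Z^2:y\equiv(x+1,1)\bmod p\}\\
 =c+\#\{i:a_i\equiv x\bmod p\}.
\end{multline*}
\end{lemma}

\begin{proof}
Put $a_0=0$, $v_0=(1,0)$ and $f_0=(0,1)$. For $1\le i\le n$, let
$m_i\in\{0,\dots,p-1\}$ be the residue of $a_i-a_{i-1}$, and set
\[
 f_i=f_{i-1}+m_iv_{i-1},\qquad v_i=v_{i-1}+pf_i.
\]
The entries are nonnegative and have $O(n\log p)$ bits. By induction,
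\[
 v_i\equiv(1,0),\quad f_i\equiv(a_i,1)\pmod p,\qquad
 \det(v_{i-1},f_i)=\det(v_i,f_i)=1.
\]
So $\det(v_{i-1},v_i)=p$, and the rays through $v_0,\dots,v_n$ turn
counterclockwise within the first quadrant. Take $v=v_0$ and $v'=v_n$. Write
$\Pi=\Pi(v,v')$ and $\Pi_i=\Pi(v_{i-1},v_i)$.

The half-open cone $\{\alpha v+\alpha'v':\alpha>0,\ \alpha'\ge0\}$ is the
disjoint union of the corresponding cones for the pairs $(v_{i-1},v_i)$. With
the notation $\sigma_P(z)=\sum_{y\in P\cap\Z^2}z_1^{y_1}z_2^{y_2}$, this gives
the identity of rational functions
\[
 \frac{\sigma_\Pi(z)}{(1-z^{v_0})(1-z^{v_n})}
 =\sum_{i=1}^n\frac{\sigma_{\Pi_i}(z)}{(1-z^{v_{i-1}})(1-z^{v_i})}.
\]
Let $z_1,z_2$ be $p$-th roots of unity with $z_1\ne1$. Then every denominator
equals $(1-z_1)^2$, so $\sigma_\Pi(z)=\sum_i\sigma_{\Pi_i}(z)$. Consider the
function on $(\Z/p\Z)^2$ that counts the points of $\Pi$ in a residue class,
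minus those of all the $\Pi_i$. We have shown that its Fourier transform is
supported on $z_1=1$. It is therefore independent of the first coordinate.

The $p$ lattice points of $\Pi_i$ are $v_{i-1}+jf_i\equiv(1+ja_i,j)$, for
$0\le j<p$. Exactly one has second coordinate $1$ modulo $p$, and it is
congruent to $(a_i+1,1)$. This proves the formula for some constant $c$.

To compute $c$, sum over $x$. The set $\Pi$ is a fundamental domain of
$\Z v+\Z v'$, a sublattice of $\Z\times p\Z$ of index $\det(v,v')/p$. So it
contains that many points of $(0,1)+\Z\times p\Z$, and $pc+n=\det(v,v')/p$.
\end{proof}

{\small
\begin{example}
For $p=3$ and the list $1,2$, we get $v=(1,0)$, $v'=(19,15)$ and $c=1$. The
lattice points of $\Pi(v,v')$ with $y_2\equiv1$ are $(2,1)$, $(6,4)$, $(9,7)$,
$(13,10)$ and $(17,13)$. Hence $F(0)=1$ and $F(1)=F(2)=2$.
\end{example}}

\begin{proposition}\label{reduction}
Given $r$ nonempty lists of integers, let $Z$ be the number of ways to choose
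one entry from each list with sum zero. In polynomial time one can compute a
number $T_0$ and a vertex and edge vectors of a rational parallelepiped in
$\R^{2r}$ that contains exactly $Z+T_0$ lattice points. Moreover, each of these
points lies in exactly one of the $(2r)!$ simplices of its standard
triangulation.
\end{proposition}

\begin{proof}
Choose $p\ge2$ larger than the sum of the absolute values of all entries. Then
a choice has sum zero if and only if it has sum zero modulo $p$. Apply
Lemma~\ref{gadget} to the $j$-th list, of length $n_j$, to obtain $v_j$, $v_j'$,
$c_j$ and $F_j$. Put
\[
 T=\sum_{x_1+\dots+x_r=0\text{ in }\Z/p\Z}F_1(x_1)\cdots F_r(x_r),
\]
and expand the product using the lemma. The term containing no $c_j$
contributes $Z$. The term containing $c_j$ exactly for $j$ in a nonempty set
$J$ contributes $p^{|J|-1}\prod_{j\in J}c_j\prod_{j\notin J}n_j$. Hence
\[
 T=Z+T_0,\qquad T_0=\frac1p\Bigl(\prod_j(n_j+pc_j)-\prod_jn_j\Bigr).
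\]
On the other hand, $T$ counts the points of $\prod_j\Pi(v_j,v_j')$ in the set
\[
 \Bigl\{(y^1,\dots,y^r)\in\Z^{2r}:\ y^j_2\equiv1\text{ for all }j,\quad
 \sum_jy^j_1\equiv r\pmod p\Bigr\}.
\]
This set is a coset of a lattice of full rank, and an explicit affine map
carries it onto $\Z^{2r}$.

It remains to deal with the boundary. Let $(z_1,\dots,z_{2r})$ be the
coordinates $(\alpha_1,\alpha_1',\dots,\alpha_r,\alpha_r')$ of the half-open
parallelepiped. On the coset they take values in $\frac1Q\Z$, where
$Q=\prod_j\det(v_j,v_j')$. Put $\theta_i=(-1)^{i+1}i/(8rQ)$. The closed
parallelepiped $0\le z_i-\theta_i\le1$ contains the same points of the coset.
Its standard triangulation is cut out by the hyperplanes
$z_i-\theta_i=z_{i'}-\theta_{i'}$ for $i\ne i'$. These miss the coset, because
$0<|\theta_i-\theta_{i'}|<1/Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
By Proposition~\ref{reduction}, the number $Z$ is obtained from one count for a
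parallelepiped, or from $(2r)!$ counts for simplices, in dimension $2r$. We can
pass to dimension $2r+1$ by taking a prism or a pyramid of height $\frac12$.
What remains are two standard reductions to the zero-sum problem; compare
\cite{ALW,PW}.

(i) Counting the cliques of size $m$ in a graph on $\{1,\dots,n\}$ is
\#W[1]-complete \cite{FG}. We may assume that $m\ge2$ and that the graph has an
edge. Assign distinct powers $P_{ij}$ of $n+1$ to the ordered pairs of distinct
$i,j\in\{1,\dots,m\}$. For each $i$, form the list of the numbers
$u\sum_{j\ne i}P_{ij}$ with $1\le u\le n$. For each $i<j$, form the list of the
numbers $-uP_{ij}-u'P_{ji}$, where $\{u,u'\}$ is an edge and $u<u'$. A choice
has sum zero exactly when the coefficient of every $P_{ij}$ vanishes. Such
choices correspond bijectively to the cliques $u_1<\dots<u_m$. Here
$r=m+\binom m2$, which proves (i).

(ii) We use the sparsification lemma \cite{IPZ} and the usual reduction from
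3-SAT to Subset Sum. Under ETH they give $\delta_0>0$ such that Subset Sum with
$n$ numbers of $O(n)$ bits cannot be solved in time $O(2^{\delta_0n})$. Fix
$d\ge2$ and put $r=\lfloor d/2\rfloor$, so that $d\le3r$. Split the numbers into
$r$ nearly equal groups, list the subset sums of each group, and subtract the
target from the entries of the first list. The instance is solvable if and only
if $Z>0$. The time to build the polytopes, and hence their length, is
$O_d(2^{cn/r}n^c)$ for an absolute constant $c$. A counting algorithm with time
$O(\CL^{\delta d})$ would therefore solve Subset Sum in time
\[
 2^{(3\delta+1/r)cn}\,n^{O_d(1)}.
\]
For $\delta=\delta_0/(9c)$ and $r\ge3c/\delta_0$, this is $O(2^{\delta_0n})$,
a contradiction.
\end{proof}

\begin{corollary}
Under ETH, neither the problem of Theorem~\ref{main} nor that of
Corollary~\ref{evaluate} can be solved in time $f(k)\,\CL^{o(k)}$, for any
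function $f$. This holds even for simplices with $d=k$ and $M=0$.
\end{corollary}

\begin{proof}
For $k=d$ and $M=0$, the number of lattice points of $\fp$ is the sum of the
$k+1$ coefficients at $t=1$. It is obtained from the output of either problem
in time polynomial in the length of that output. Now apply
Theorem~\ref{hard}(ii) with a large fixed $d$.
\end{proof}

\end{document}
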